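# Almost Convexity of 3-Manifold Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a compact 3-manifold with empty or toral boundary. We show that $\pi_1(M)$ is almost convex with respect to some generating set unless the orientation cover of $M$ has a Sol summand, in which case no generating set works. If $M$ is orientable and has no Sol summand, then every generating set works exactly when Seifert pieces never meet in the geometric decomposition. In particular, for each of the seven geometries other than Sol, every generating set works.

## Introduction.

Cannon [C] calls a group *almost convex* with respect to a generating set if nearby points on a sphere in the Cayley graph can be joined by a short path inside the ball. Building on [C] and [CFGT], Shapiro and Stein [SS] showed that the group of a closed geometric 3-manifold has such a generating set precisely when the geometry is not Sol. This leaves two questions. What happens for non-geometric manifolds? And which generating sets work? Examples of Thiel [T] and Elvey Price [EP] show that the choice can matter.

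Some cases are known. Every generating set works for word hyperbolic and virtually abelian groups [C]. Duchin and Shapiro [DuS] proved the same for the integer Heisenberg group, although a word metric on a finite extension need not restrict to a word metric on this subgroup. When all the pieces of the manifold are hyperbolic, a suitable generating set comes from the work of Antolín and Ciobanu [AC] on the falsification by fellow traveler property of [NS]. There are also combination theorems under convexity hypotheses on the edge groups [C], [E]. We know of no earlier result for general graph manifolds.

Throughout, $M$ is a compact connected 3-manifold whose boundary is empty or consists of tori and Klein bottles, and $G=\pi_1(M)$. We write $M^+$ for $M$ if it is orientable, and for its orientation cover otherwise. The geometric decomposition cuts each non-geometric prime summand of $M^+$, along tori and one-sided Klein bottles, into hyperbolic and Seifert fibered pieces. We call one of these surfaces a *seam* if it borders only Seifert pieces.

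**Theorem 1.** *$G$ is almost convex with respect to some generating set if and only if no prime summand of $M^+$ is a Sol manifold.*

**Theorem 2.** *Suppose no prime summand of $M^+$ is a Sol manifold.*

*(a) If $M^+$ has no seam, then $G$ is almost convex with respect to every generating set.*

*(b) If $M$ is orientable and has a seam, then there is a generating set with respect to which $G$ is not almost convex.*

**Corollary 3.** *The group of a closed manifold with one of the seven geometries other than Sol is almost convex with respect to every generating set.*

For orientable manifolds this determines whether none, some or all of the generating sets work. Part (b) applies, for instance, to the granny knot group and to $\langle s,a,b,t\mid [s,a],[a,b],[b,t]\rangle$. For non-orientable $M$ such that $M^+$ has a seam, Theorem 1 applies, but we do not decide whether every generating set works.

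Section 1 reduces the problem to the peripheral subgroups of a relatively hyperbolic structure. Sections 2 and 3 treat the geometric peripheral subgroups and prove Theorem 2(a). Section 4 constructs good generating sets for graph manifolds and proves Theorem 1. Section 5 constructs bad ones.

## 1. Background and definitions.

Generating sets are finite and closed under inversion. The letter $C$ denotes a constant depending only on the space under discussion, while $K$ may also depend on a given distance $m$. Both may change from line to line.

Given a base point $o$ in a metric space, write $f=d(o,\cdot)$. We say $x$ is *linked* to $y$ at level $n$ if there is a sequence $x=x_0,\dots,x_k=y$ with
$$k\le K,\qquad d(x_i,x_{i+1})\le C,\qquad f(x_i)\le n+C.$$
The space is *almost convex* if any $x,y$ with $d(x,y)\le m$ are linked at level $\max\{f(x),f(y)\}$, with constants independent of $o$. It is essential that $C$ does not depend on $m$.

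This property is preserved by *rough isometries*, that is, by coarsely onto maps which change distances by a bounded amount. The following version of [SS, Lemma 4] shows that for Cayley graphs it is Cannon's property.

**Lemma 4.** *A connected graph is almost convex if and only if for each $m$ there is $K$ such that any two vertices of a ball at distance at most $m$ are joined inside that ball by a path of length at most $K$.*

*Proof.* The condition is clearly sufficient. Conversely, move both vertices a distance $2C+1$ toward $o$, link the resulting points, and fill in with geodesics. In a ball of smaller radius, pass through $o$. ∎

We say $q$ is *between* $x$ and $y$ if $d(x,q)+d(q,y)\le d(x,y)+C$. The triangle inequality gives:

**(1)** Suppose $c,x,y$ lie in an almost convex subspace and $d(x,y)\le m$. If $c$ is between $o$ and $x$, and between $o$ and $y$, then $x$ is linked to $y$ at level $\max\{f(x),f(y)\}$.

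An *$H$-graph* is a connected locally finite graph on which $H$ acts with finite stabilizers and finite quotient. We call $H$ *always almost convex* if every $H$-graph is almost convex. This passes from a finite index subgroup to the whole group. By passing to a neighborhood, one sees:

**(2)** Suppose $H$ acts properly on a connected locally finite graph, and geodesics with ends in an orbit stay within a bounded distance of that orbit. Then the orbit is roughly isometric to an $H$-graph.

Suppose $H$ is hyperbolic relative to finitely many subgroups $P_i$, and $x_0$ is a vertex of an $H$-graph $X$. We call the sets $hP_ix_0$ *peripheral*. We use the following facts from [DrS], [Si1] and [Dr]; the last is property $(*)$ of [Dr].

- **(R1)** Geodesics with ends in a peripheral set stay within $C$ of it.
- **(R2)** Nearest point projection $\pi$ to a peripheral set $Y$ is coarsely Lipschitz, and sends each other peripheral set to a set of diameter at most $C$. The point $\pi(q)$ is between $q$ and each point of $Y$.
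- **(R3)** For any $x_1,x_2,x_3$ there are $x_1',x_2',x_3'$, which coincide or lie in one peripheral set, such that $d(x_i,x_i')+d(x_i',x_j')+d(x_j',x_j)\le d(x_i,x_j)+C$ for $i\ne j$.

**Lemma 5.** *$X$ is almost convex if and only if each peripheral set is almost convex in the induced metric.*

*Proof.* Suppose the peripheral sets are almost convex, and apply (R3) to $o,x,y$. Then $x'$ is between $o$ and $x$, and within $m+C$ of $x$, so $x$ is linked to $x'$. Likewise $y$ is linked to $y'$. Either $x'=y'$, or (1) applies with $c=o'$.

Conversely, if $o,x,y$ lie in a peripheral set $Y$, link $x$ to $y$ in $X$ and project to $Y$ using (R2). ∎

Finally, we recall some consequences of geometrization; see [AFW], [He]. The group $G$ has a torsion-free normal subgroup $G'$ of finite index, whose corresponding cover $M'$ is orientable and has the following properties.

- Each closed Seifert summand is a circle bundle over an orientable surface, and each Sol summand is a torus bundle.
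- Each non-geometric summand is cut along tori only. Its Seifert pieces are products $\Sigma\times S^1$, with $\Sigma$ orientable and $\chi(\Sigma)<0$.

A *block* is a maximal union of Seifert pieces of $M'$ connected by seams and containing at least one seam. By [Da], [BW], $G'$ is hyperbolic relative to the groups of the blocks together with finitely many groups of the following kinds: $\mathbb Z^3$, lattices in the Heisenberg group, Sol lattices, and central extensions of word hyperbolic groups by $\mathbb Z$. The last kind includes $\mathbb Z^2$. Sol lattices occur exactly when $M^+$ has a Sol summand, and blocks occur exactly when it has a seam.

Every Cayley graph of $G$ is a $G'$-graph, so Lemma 5 applies to it. By (R1) and (2), its peripheral sets are roughly isometric to graphs for the peripheral subgroups. These need not be Cayley graphs, which is why we work with arbitrary $H$-graphs.

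## 2. Nil and Sol manifold groups.

**Theorem 6.** *Lattices in the Heisenberg group, and the groups $\mathbb Z^r$, are always almost convex.*

For Cayley graphs of the integer Heisenberg group this is the theorem of [DuS]. Like those authors, we compare with a continuous metric. The description of its geodesics below is that of [DM].

Write the Heisenberg group as $\mathbb R^2\times\mathbb R$, with
$$(p,t)(p',t')=(p+p',\,t+t'+\tfrac12\,p\wedge p').$$
A polygonal path from $0$ with steps $e_1,\dots,e_l$ represents $(e_1,0)\cdots(e_l,0)=(p,t)$. Here $p$ is its endpoint and $t$ is the signed area it bounds with its chord.

Fix a norm whose unit ball is a polygon with vertices $v_j$, indexed counterclockwise modulo $2k$. Let $\rho(g)$ be the least length of a path representing $g$. This defines a left invariant metric.

Let $S_i$ be the closed sector spanned by $v_i$ and $v_{i+1}$. An *$i$-arc* is a path with steps $u_1v_{i+k+1},\dots,u_{2k}v_{i+3k}$, where all $u_j\ge0$. Its length and endpoint are linear in $u$, and its area is a quadratic form $Q(u)$. If it ends in $S_i$, then with its chord it bounds a convex polygon, traversed counterclockwise.

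For $p\in S_i$ and $n\ge\|p\|$, let $A(n,p)$ be the greatest area of an $i$-arc of length $n$ ending at $p$. No path of length at most $n$ ending at $p$ has greater area. Indeed, we may pad such a path with a backtrack, split each step into two steps in adjacent vertex directions turning left, and then reorder the steps. None of this decreases area, since among closed polygons with given edge vectors the convex counterclockwise one has the greatest signed area.

Reversing the order of the steps changes the sign of the area. Interpolating between step lengths, we find that the ball of radius $n$ is
$$\{(p,t):\ \|p\|\le n,\ |t|\le A(n,p)\}.$$
We also find that each $(p,t)$ with $p\in S_i$ has a *standard* geodesic. If $|t|\le A(\|p\|,p)$, this has three steps, in the directions $v_i,v_{i+1},v_i$. Otherwise it is an $i$-arc if $t>0$, and an $i$-arc with its steps in reverse order if $t<0$.

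We need two more facts.

**(3)** If $\rho(g)\le n$ and $|s|\le Dn$, then $\rho(g\cdot(0,s))\le n+CD$.

To see this, pad a standard geodesic to length $n$. Some step $e$ has length at least $n/(2k+2)$. Conjugate this step by a vector $w$ with $w\wedge e=s$ and $\|w\|\le CD$.

**(4)** $Q$ is negative definite on the subspace $W$ where length and endpoint both vanish.

By Busemann's theorem [Bus], there is up to translation a unique closed convex curve of length $1$ and greatest area. It is a polygon with a side of positive length in each direction $v_j$. So $Q$ has a strict interior maximum on a translate of $W$, which gives (4).

**Lemma 7.** *The metric $\rho$ is almost convex.*

*Proof.* Take $o=1$. Let $x=(p,t)$ and $y=(p',t')$ be at distance at most $m$, and let $n=\max\{f(x),f(y)\}$. We may assume $n$ is large in terms of $m$, since otherwise we can pass through $o$.

*Step 1. Suppose $p,p'$ lie in one sector $S_i$.* Write $y=x\cdot(w,s)$, with $\|w\|\le m$ and $|s|\le Cm^2$. Let $u,u'$ realize $A(n,p)$ and $A(n,p')$. Then $u-u'$ is within $Cm$ of $W$, so (4) gives $Q(u-u')\le Cm^2$. Using the arcs $(1-\lambda)u+\lambda u'$ for $0\le\lambda\le1$, we obtain
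$$A(n,p+\lambda w)\ \ge\ (1-\lambda)|t|+\lambda|t'|-Cm^2 .$$
Now $x\cdot(\lambda w,0)=(p+\lambda w,\ (1-\lambda)t+\lambda(t'-s))$. So this point and the point $x\cdot(w,\lambda s)$ each differ from a point of the ball of radius $n$ by a central element of size at most $Cm^2$. Since $n\ge m^2$, (3) shows that these points link $x$ to $y$.

*Step 2.* Let $\beta$ be the coefficient of $v_{i+1}$ in the basis $v_i,v_{i+1}$. *Suppose $p\in S_i$, $\beta(p)\le m$ and $t\ge-mn$. Then $x$ is joined, by a path of length at most $K$ in the ball of radius $n$, to a point lying over the ray $\mathbb R_+v_i$.*

It suffices to find $T\le K$ such that backing up a distance $T$ along a geodesic for $x$ brings us within $T$ of the ray in projection. We can then move horizontally to the ray.

If $t\ge0$, trace a standard geodesic backward. Until it meets the ray, it stays in $S_i$ and $\beta$ does not increase. So some $T\le m$ works.

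Suppose $t<0$. If $f(x)\le n-m$, we can move to the ray at once. Otherwise $\|p\|\ge n/2$, because $f(x)\le\|p\|+C\sqrt{mn}$. Then (3) gives $f(x)\le\|p\|+Cm$. Apply a linear functional which is $1$ at $v_i$ and smaller at the other vertices. It shows that the steps of a standard geodesic in directions other than $v_i$ have total length at most $Cm$. The whole geodesic therefore stays within $Cm$ of the ray, and $T=Cm$ works.

*Step 3.* Reversing the orientation of the plane if necessary, assume $t\ge0$. Then $t,t'\ge-Kn$. After possibly exchanging $x$ and $y$, we have $p\in S_i$ and $p'\in S_{i-j}$ with $0\le j\le k$.

If $j>0$, then $\beta(p')\le0$, so $\beta(p)\le Cm$. Step 2, with a larger $m$, replaces $x$ by a point over $S_{i-1}$. This point is within $K$ of $y$ and still has central coordinate at least $-Kn$. After at most $k$ repetitions, Step 1 applies. ∎

Now let $\Gamma$ be torsion-free and let $X$ be a $\Gamma$-graph. Choose orbit representatives $x_1,\dots,x_r$, and put $\theta(\gamma x_i)=\gamma$ and $\ell(\gamma)=d(x_1,\gamma x_1)$. Along an edge, $\theta$ is multiplied on the right by a *label* which depends only on the image of the edge in $X/\Gamma$.

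A *cycle* is a closed path in $X/\Gamma$ with no repeated vertex except its ends. There are finitely many. If a cycle $c$ has label $\gamma$, then $\ell(\gamma^j)\le|j||c|+C$. By erasing cycles as they close, we decompose any path into cycles and a remainder of bounded length.

**Lemma 8.** *If $\Gamma$ is a lattice in the Heisenberg group, then $|\ell-\rho|\le C$ on $\Gamma$ for a suitable polygonal norm.*

For word metrics on the integer Heisenberg group this is due to Krat [K].

*Proof.* Let $v(c)\in\mathbb R^2$ be the projection of the label of a cycle $c$. As unit ball take the convex hull of the vectors $v(c)/|c|$.

Consider a path of length $n$ from $x_1$ to $\gamma x_1$. Let $p_j$ be the projection of $\theta$ at time $j$, and let $q_j$ be the sum of $v(c)$ over the cycles erased by then. The planar path $(q_j)$ has length at most $n$, and $p_j-q_j$ is bounded. Summation by parts in $\frac12\sum p_j\wedge p_{j+1}$ shows that the areas of the two planar paths differ by at most $Cn$. The central parts of the labels contribute at most $Cn$ more. By (3), $\rho(\gamma)\le n+C$.

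Conversely, let $n=\rho(\gamma)$, which we may assume is large. Choose cycles $c_j$ with $v(c_j)=|c_j|v_j$, and call their labels $\gamma_j$. In a standard geodesic for $\gamma$, replace each step $uv_j$ by $\gamma_j^{\lfloor u/|c_j|\rfloor}$. The product $\gamma'$ has $\ell(\gamma')\le n+C$. Moreover $\gamma=\gamma'z^i\gamma''$, where $z$ generates the center of $\Gamma$, $|i|\le Cn$, and $\gamma''$ lies in a fixed finite set.

Some factor $\gamma_j^N$ has $N\ge n/C$. Replacing it by $\delta\gamma_j^{N'}\delta^{-1}\gamma_j^{N-N'}$, where $0\le N'\le N$, multiplies $\gamma'$ by $[\delta,\gamma_j]^{N'}$. With $\delta$ chosen from a suitable fixed finite set, this absorbs all but a bounded part of $z^i$, at bounded cost. So $\ell(\gamma)\le n+C$. ∎

*Proof of Theorem 6.* For Heisenberg lattices, combine Lemmas 7 and 8. The proof of Lemma 8 with the central coordinate omitted shows that a $\mathbb Z^r$-graph is roughly isometric to a normed space, as in [Bur]. Normed spaces have convex balls. ∎

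The next proof adapts the argument of [CFGT] to arbitrary graphs.

**Theorem 9.** *If $\Gamma$ is a Sol lattice, no $\Gamma$-graph is almost convex.*

*Proof.* We may assume $\Gamma=\mathbb Z^2\rtimes_B\mathbb Z$, where $B$ has eigenvalues $\lambda>1$ and $\lambda^{-1}$. Through $\theta$, each vertex has a height $h\in\mathbb Z$ and eigencoordinates $\xi,\eta$. An edge at height $h$ changes $\xi$ by at most $C\lambda^h$, and $\eta$ by at most $C\lambda^{-h}$.

Choose a cycle whose label $\tau$ has height $H>0$ and which minimizes the ratio $\mu$ of length to height. Erasing cycles shows that a path changing height by $r$ has length at least $\mu r-C$.

Fix $0\ne a\in\mathbb Z^2$ and put $g_k=B^{kH}a+B^{-kH}a$. For $0<j<k$, the elements
$$g_k\tau^{-j}=\tau^ka\tau^{-2k}a\tau^{k-j},\qquad g_k\tau^{j}=\tau^{-k}a\tau^{2k}a\tau^{j-k}$$
have $\ell\le\mu H(4k-j)+C$. Their distance is bounded in terms of $j$.

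Fix $j$ and let $k$ be large. Any path between them of length bounded in terms of $j$ contains a vertex $q$ with $|h(q)|\le C$ and $|\xi(q)|,|\eta(q)|\ge\lambda^{kH}/C$. It suffices to show that
$$d(x_1,q)\ge4\mu Hk-C$$
with $C$ independent of $j$, since for large $j$ this contradicts Lemma 4.

Take a geodesic from $x_1$ to $q$. We may assume its length $l$ is at most $4\mu Hk$. Let its heights range from $-h_-$ to $h_+$, and put $w=l-2\mu(h_++h_-)$, so that $w\ge-C$.

For $0\le r\le h_+$, the geodesic has three subpaths, at heights at most $h_+-r$, which together climb and descend at least $2(h_+-r+h_-)-C$. So at most $w+2\mu r+C$ of its vertices lie above height $h_+-r$. Summing over $r$ gives
$$|\xi(q)|\le C(w+C)\lambda^{h_+}+Cl.$$
Hence $h_+\ge kH-\log_\lambda(w+C)-C$, and the same holds for $h_-$. Therefore
$$l\ \ge\ 4\mu Hk+w-4\mu\log_\lambda(w+C)-C\ \ge\ 4\mu Hk-C.\qquad∎$$

## 3. Cyclic extensions of word hyperbolic groups.

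The groups in the next theorem were shown in [SS] to have one good generating set. Our local shortening of paths is modeled on the use of Dehn's algorithm there. See [BH] for the facts about hyperbolic spaces.

**Theorem 10.** *Suppose $H$ has an infinite cyclic normal subgroup $Z=\langle z\rangle$ with $H/Z$ word hyperbolic. Then $H$ is always almost convex.*

Let $X$ be an $H$-graph. Then $X\to\bar X=X/Z$ is a covering of graphs, and $\bar X$ is hyperbolic. By cocompactness, $d(x,zx)\le C$ for all $x$, and a bound on $d(x,z^jx)$ gives a bound on $|j|$.

Call two paths in $\bar X$ *neighbors* if one comes from the other by replacing a subpath of length at most $C$ with another such subpath. Lifts of neighbors which start at $o$ end at points $x$ and $z^jx$ with $|j|\le C$.

**Lemma 11.** *If $f(x),f(z^jx)\le n$, then $f(z^ix)\le n+C$ for all $i$ between $0$ and $j$.*

*Proof.* Fix a geodesic $\sigma_p$ from $\bar o$ to each vertex $p$ of $\bar X$. We claim that any path $\alpha$ of length at most $n$ from $\bar o$ to $\bar x$ is connected to $\sigma_{\bar x}$ by a sequence of neighbors of length at most $n+C$.

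Let $\alpha_i$ follow $\sigma_{\alpha(i)}$ and then the rest of $\alpha$. It suffices to connect $\alpha_i$ to $\alpha_{i+1}$. The geodesics $\sigma_{\alpha(i)}$ and $\sigma_{\alpha(i+1)}$ fellow travel synchronously. So we use the paths which follow the first up to time $t$, cross to the second by a path of length at most $C$, and continue along $\alpha_{i+1}$. This proves the claim.

Apply the claim to the projections of geodesics from $o$ to $x$ and to $z^jx$, and lift. The exponents $i$ with $f(z^ix)\le n+C$ then include a sequence from $0$ to $j$ with bounded gaps. ∎

Thus two points of one $Z$-orbit at distance at most $K$ are linked.

*Proof of Theorem 10.* Choose $k$ so that $k$-local geodesics in $\bar X$ are uniform quasigeodesics. Call $x$ *straight* if some geodesic from $o$ to $x$ projects to a $k$-local geodesic. If $x$ is not straight, shortening a subpath of the projection gives $x_1\in Zx$ with $d(x,x_1)\le C$ and $f(x_1)\le f(x)-1$.

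Let $d(x,y)\le m$ and $n=\max\{f(x),f(y)\}$. Repeating this at most $m$ times, we link $x$ to a point $x_*=z^jx$ which either is straight or has $f(x_*)\le n-m$.

In the second case, the translate by $z^j$ of a geodesic from $x$ to $y$ stays at level $n$. It ends at $z^jy$, which is linked to $y$ by Lemma 11. The same argument applies to $y$.

We may therefore assume that $x_*$ and $y_*$ are both straight. Their geodesics project to quasigeodesics from $\bar o$ whose other ends are within $m$. These come within $C$ of each other at points within $K$ of those ends. Back up to these points, cross by a lifted path of length at most $C$, and finish with Lemma 11. ∎

*Proof of Theorem 2(a) and Corollary 3.* With no Sol summand and no seam, every peripheral subgroup of $G'$ is always almost convex, by Theorems 6 and 10. Apply Lemma 5. ∎

## 4. Graph manifold groups.

Let $P\le G'$ be the group of a block, and let $\Omega$ be the universal cover of the block. It is a union of *chambers* $\Omega_v=\tilde\Sigma\times\mathbb R$, indexed by the vertices of a tree $T$. The chambers are glued along planes called *walls*, indexed by the edges. Give each $\Sigma$ a hyperbolic metric with geodesic boundary, and take the gluing maps to be affine.

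The stabilizer $P_v$ of a chamber is $F\times\mathbb Z$, with $F$ free and non-abelian. Its center $\langle z_v\rangle$ is the *fiber* at $v$. If $vw$ is an edge, then $z_v$ and $z_w$ act on its wall as independent translations. An element of $G'$ preserving two walls of one chamber lies in the fiber of that chamber.

The trees of all conjugates of all block groups form a forest $\mathcal F$, which is determined by the group $G'$. Its vertices correspond to those centers of centralizers of the form $F\times\mathbb Z$ which commute with another such center, and adjacency means commuting (see the description of centralizers in [AFW]). So all of $G$ acts on $\mathcal F$, with finitely many orbits, and $gz_vg^{-1}=z_{gv}^{\pm1}$.

Our lower bounds on word length come from the following functions. They play the role of the quasimorphisms in [HRSS]; compare also the flip manifolds of [KL].

**Lemma 12.** *Fix a generating set $\mathcal G_0$ of $G$, a finite set $\mathcal V$ of vertices of $\mathcal F$, and an edge $e$. There is $C_0$ with the following property. Let $\epsilon$ assign weights in $[-1,1]$ to the vertices of one tree $T$ of $\mathcal F$, and weight $0$ to all other vertices. Then there is $\Phi:G\to\mathbb R$ such that*

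*(a) $|\Phi(gs)-\Phi(g)|\le C_0$ for $s\in\mathcal G_0$;*

*(b) if $v\in g\mathcal V$, then $|\Phi(z_v^jg)-\Phi(g)-j\epsilon(v)|\le C_0$ for all $j$;*

*(c) if $v\in T$ is an endpoint of $ge$, then $\Phi(z_v^jg)=\Phi(g)+j\epsilon(v)$ for all $j$.*

*Proof.* We first construct a uniformly Lipschitz function $\Phi_\Omega$ on $\Omega$ with
$$\Phi_\Omega(z_vx)=\Phi_\Omega(x)+\epsilon(v)\qquad(x\in\Omega_v).$$
On each wall, the two weights determine an affine function up to a constant, and its slope is uniformly bounded. On a chamber we use a multiple of the $\mathbb R$ coordinate plus a function $\chi$ on $\tilde\Sigma$. We need $\chi$ to have a prescribed, uniformly bounded slope along each boundary line.

Cut $\Sigma$ along arcs into hexagons with alternate sides on $\partial\Sigma$. Their lifts are dual to a trivalent tree, in which we choose a root. The increments of $\chi$ along boundary sides are prescribed, and are at most some $B$ in absolute value.

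We choose the increments along the arcs so that the sum around each hexagon is zero. At the root, share the required total equally among the three arcs. At any other hexagon, the increment on the arc toward the root is already chosen, and we share the required total equally between the other two. By induction all increments are at most $3B$ in absolute value. Extend $\chi$ linearly along the sides and by coning over the hexagons. Since $T$ is a tree, we can add constants to make the functions on the chambers agree along the walls.

To pass to $G$, translate so that $P$ is one of the finitely many chosen peripheral subgroups. Let $\omega:G\to\Omega$ be a $P$-equivariant nearest point projection to $P$, followed by an orbit map. It is coarsely Lipschitz by (R2). The elements $g$ with $ge\subset T$ form finitely many $P$-orbits. So after a bounded equivariant change, $\omega$ sends each of them into the wall of $ge$. Put $\Phi=\Phi_\Omega\circ\omega$. Then (a) and (c) hold.

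The set $G(v)=\{g:v\in g\mathcal V\}$ consists of finitely many $P_v$-orbits, and there are finitely many $G'$-orbits of vertices. So if $v\in T$, then $\omega(G(v))$ is uniformly close to $\Omega_v$. If $v\notin T$, then $G(v)$ is uniformly close to another peripheral set, and $\omega(G(v))$ has bounded diameter by (R2). In both cases (b) follows. ∎

Let $\mathcal V$ contain a vertex from each $G$-orbit. Take an integer $N\ge6C_0$, and put
$$\mathcal G=\mathcal G_0\cup\{z_u^j:\ u\in\mathcal V,\ 0<|j|\le N\}.$$

**Theorem 13.** *Each block group $P$ is almost convex in the metric induced by $\mathcal G$.*

Pull this metric back to a pseudometric $d$ on $\Omega$, using an equivariant map $\Omega\to P$ given by a bounded fundamental domain. By (R1), each geodesic of the Cayley graph with ends in $P$ is shadowed by a continuous path in $\Omega$, each point of which is between any earlier point and any later one. We call such paths *taut*.

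**Lemma 14.** *Let $E$ be the wall of an edge $vw$.*

*(a) For $x\in E$, the distance $d(x,z_v^az_w^bx)$ is within $C$ of $(|a|+|b|)/N$.*

*(b) For each $R$ there is $R'$ such that, if $x,y$ are within $R$ of $E$ and $d(x,q)+d(q,y)\le d(x,y)+R$, then $q$ is within $R'$ of $E$.*

*Proof.* Let $A=\langle z_v,z_w\rangle$, and let $g\in P$ correspond to a point of $E$. Then $g$ is within $C$ of both $G(v)$ and $G(w)$. This gives the upper bound in (a).

Take $\Phi$ from Lemma 12, with $\epsilon(v)=\operatorname{sign}a$, $\epsilon(w)=\operatorname{sign}b$, and all other weights zero. Consider any edge path of length $l$ from $g$ to $z_v^az_w^bg$. Along it, $\Phi$ increases by at least $|a|+|b|-C$.

Call an edge *axial* if it is a letter $z_u^j$ read at an element $h$ with $hu\in\{v,w\}$. Such an edge amounts to left multiplication by $z_v^{\pm j}$ or $z_w^{\pm j}$. Let $l_0$ be the number of other edges. Each of these changes $\Phi$ by at most $C_0$.

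A run of $r$ axial edges is left multiplication by some $z_v^{a'}z_w^{b'}$ with $|a'|+|b'|\le Nr$. Since $G(v)$ and $G(w)$ are $A$-invariant, two applications of Lemma 12(b) show that the run changes $\Phi$ by at most $Nr+2C_0$. There are at most $l_0+1$ runs. Hence $|a|+|b|\le N(l-l_0)+3C_0l_0+C$, and so
$$l\ \ge\ (|a|+|b|)/N+l_0/2-C.$$

This proves (a). It also bounds $l_0$ for any path within a given amount of being geodesic. Axial edges preserve distance to the orbit $Ag$, so (b) follows. ∎

A taut path with ends in a chamber can leave it only through a wall, and must return through the same wall. By Lemma 14(b) it stays within $C$ of the chamber. By (2) and Theorem 10, *the chambers are almost convex.*

Next we find points through which geodesics can be routed, as with the special paths of [Si2]. Let $E=\ell\times\mathbb R$ be a wall of the chamber $V=\tilde\Sigma\times\mathbb R$. For $q\in V$, let $\hat q$ be the point of $\ell$ nearest to the image of $q$ in $\tilde\Sigma$. The *foot* of $q$ in $E$ is the line $\{\hat q\}\times\mathbb R$.

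Any other boundary line of $\tilde\Sigma$ has uniformly bounded projection to $\ell$. So all points of another wall $E'$ of $V$ have the same foot up to bounded distance. We use one of these as the foot of every point beyond $E'$.

A taut path from $q$ to $E$ passes within $C$ of the foot of $q$. It is enough to check this for $q\in V$. The path then stays close to $V$, so it gives a path with bounded jumps in $\tilde\Sigma$. This must pass close to $\hat q$, because $\tilde\Sigma$ is quasi-isometric to a tree.

If $o$ and $x$ are on opposite sides of $E$, their feet are parallel to different fibers. They meet in a point $c(o,x)$, the *corner*. A taut path from $o$ to $x$ passes near the first foot and later near the second. By Lemma 14(a), the corner is between these two points of the path. Thus:

**(5)** The corner $c(o,x)$ is between $o$ and $x$.

We also need:

**(6)** If a wall $E$ separates $o$ from $x$ and $d(x,E)\le m$, then $x$ is linked at level $f(x)$ to a point of $E$.

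Indeed, a taut path from $o$ to $x$ meets $E$, and thereafter stays within $K$ of $E$ by Lemma 14(b). Trace it back from $x$ until we reach $E$ or $f$ has dropped by $K$. Then go directly to $E$.

*Proof of Theorem 13.* Let $d(x,y)\le m$. Choose chambers containing $o$, $x$ and $y$, and let $V$ be the chamber at the center of the tripod they span in $T$. If $x\notin V$, then a wall of $V$ separates $x$ from both $o$ and $y$, so $x$ is within $m+C$ of this wall. The same holds for $y$. By (6) we may assume $x,y\in V$, at the cost of increasing $m$.

If $o\in V$ we are done. Otherwise let $E=\ell\times\mathbb R$ be the wall of $V$ facing $o$. There is a constant $C_1$ such that, whenever $\hat x$ and $\hat y$ are more than $C_1$ apart, the geodesic of $\tilde\Sigma$ joining the images of $x$ and $y$ passes within $C_1$ of $\ell$.

If $\hat x$ and $\hat y$ are within $C_1$, then $c(o,x)$ and $c(o,y)$ are within $C$. By (5), we can apply (1) in the chamber $V$.

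Otherwise $x$ and $y$ are within $K$ of $E$, and by (6) we may assume they lie in $E$. Let $U$ be the other chamber containing $E$. If $o\in U$ we are done. If not, a wall $E'\ne E$ of $U$ faces $o$. Since $x,y\in E$, their feet in $E'$ are within $C$, and hence so are their corners in $E'$. Apply (5) and (1) in the chamber $U$. ∎

*Proof of Theorem 1.* If $M^+$ has a Sol summand, Theorem 9 and Lemma 5 show that no Cayley graph of $G$ is almost convex. Otherwise use $\mathcal G$, or any generating set if there are no blocks. All peripheral sets are almost convex by Theorems 6, 10 and 13, and Lemma 5 applies. ∎

## 5. Generating sets which are not almost convex.

We now prove Theorem 2(b). We shall find two nearly geodesic words for one element which cross many walls. Each saves letters by skipping alternate walls. A path which runs between the two words cannot make this saving, and this separates their ends within the ball.

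Let $\Theta$ be a seam of the orientable manifold $M$. Its lifts to the universal cover are the edges of a dual tree $T_\Theta$. Each lift is a wall, so we may identify these edges with the $G$-translates of one edge $e=vw$ of $\mathcal F$. Put $a=z_v$ and $b=z_w$, and let $G_e=\pi_1(\Theta)$ be the stabilizer of $e$.

If $\Theta$ is a torus, $G_e$ centralizes $a$ and $b$. Otherwise $\Theta$ is a one-sided Klein bottle. A subgroup of index two then centralizes $a$ and $b$, and the other elements exchange $v$ and $w$. After inverting $b$ if necessary, we have:

**(7)** Each element of $G_e$ either fixes or exchanges $a$ and $b$ under conjugation.

Choose $s\in P_v$ and $t\in P_w$, neither fixing $e$. Since $G$ is transitive on the edges of $T_\Theta$, it has a generating set $\mathcal G_0$ whose elements carry $e$ to itself or to an adjacent edge. We include $s$ and $t$ in $\mathcal G_0$.

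For a large $N$, let $\mathcal G$ consist of $\mathcal G_0$, the *double* letters $(st)^{\pm1},(ts)^{\pm1}$, and the *long* letters $(a^{2N}b^N)^{\pm1},(a^Nb^{2N})^{\pm1}$. We will show that $G$ is not almost convex with respect to $\mathcal G$.

Put $(\sigma_i,\alpha_i)=(s,a^N)$ for odd $i$, and $(\sigma_i,\alpha_i)=(t,b^N)$ for even $i$. Then $\alpha_i$ commutes with $\sigma_i$ and with $\alpha_{i+1}$. The elements $D_i=\alpha_i^2\alpha_{i+1}$ and $D_i'=\alpha_i\alpha_{i+1}^2$ are long letters. For a large even $k$ and a large $L$, let $r_i=3\cdot2^{k-i}L$, and consider the words
$$w_0=(D_0')^{2r_0/3}\,(\sigma_1\sigma_2)\,D_2^{r_2}\,(\sigma_3\sigma_4)\cdots D_{k-2}^{r_{k-2}}\,(\sigma_{k-1}\sigma_k)\,D_k^{4L},$$
$$w_1=D_0^{r_0/3}\,\sigma_1\,D_1^{r_1}\,(\sigma_2\sigma_3)\,D_3^{r_3}\cdots D_{k-1}^{r_{k-1}}\,\sigma_k\,(D_k')^{2L}.$$

The total exponent of each $\alpha_i$ is the same in both words. It is $2r_0/3$ for $i=0$, $4r_0/3$ for $i=1$, $2r_i=r_{i-1}$ for $2\le i<k$, $8L$ for $i=k$, and $4L$ for $i=k+1$. So the two words represent the same element $g_*$.

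The prefixes of the two words ending with $\sigma_i$ differ by a power of $\alpha_i$. They therefore carry $e$ to the same edge $e_i$. The edges $e_0=e,e_1,\dots,e_k$ form a geodesic in $T_\Theta$, and also in the tree $T$ of $\mathcal F$ containing $e$. Write $e_i=v_iv_{i+1}$. Choose the generator $z_{v_i}$ so that each $\alpha_i$ in our words acts as left multiplication by $z_{v_i}^N$.

Identify $[0,k]$ with the segment of $T_\Theta$ from the midpoint of $e_0$ to the midpoint of $e_k$. Let $h(g)\in\frac12\mathbb Z$ be the point of this segment nearest to the midpoint of $ge$. Long letters do not change $h$, letters of $\mathcal G_0$ change it by at most $1$, and double letters change it by at most $2$.

Call an edge $g\to gJ$ of the Cayley graph a *leap* if it increases $h$ by more than $3/2$. Then $J$ is a double letter, and $ge=e_{i-1}$ and $gJe=e_{i+1}$ for some $i$. Exactly one of $w_0,w_1$ contains the double letter $(\sigma_i\sigma_{i+1})$. We call the prefix just before that letter the *model* of the leap.

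**Lemma 15.** *If $N$ is large enough, then for all $k$ and $L$ there are functions $\psi,\phi:G\to\mathbb R$, vanishing at $1$, with these properties.*

*(a) Long letters change them by at most $1$, and other letters by at most $1/6$.*

*(b) Along $w_0$ and $w_1$, only long letters change them. There $D_i$ and $D_i'$ add $1$ to $\psi$, while $D_i$ adds $(-1)^i$ to $\phi$ and $D_i'$ adds $-(-1)^i$.*

*(c) At both ends of a leap, they take the same values as at its model.*

*Proof.* We apply Lemma 12 with $\mathcal V=\{v,w\}$. For $\psi$, give $v_0,\dots,v_{k+1}$ weight $1/3$ and all other vertices weight $0$.

For $\phi$, consider the union of the translates of $e$ lying in $T$, and let $T_0$ be its component containing $e$. For an edge $ge$ of $T_0$, write $gag^{-1}=z_u^{\delta}$ and $gbg^{-1}=z_{u'}^{\delta'}$ with $\delta,\delta'=\pm1$. We require
$$\delta\,\epsilon(u)=-\delta'\epsilon(u').$$
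By (7), this condition depends only on the edge and not on $g$. Since $T_0$ is a tree, there is a solution with values $\pm1$ and $\epsilon(v_0)=1$. It has $\epsilon(v_i)=(-1)^i$. Give all other vertices weight $0$.

Let $\Phi$ be the function obtained from either choice of weights. A long letter read at $g$ changes $\Phi$ by at most $N$. This follows from Lemma 12(c) when $ge\subset T$, and otherwise from Lemma 12(b) once $N\ge2C_0$.

By Lemma 12(c), $\sigma_i$ changes $\Phi$ by the same amount $\delta_i$ in both words, and $|\delta_i|\le C_0$. Let $\kappa$ be the piecewise linear function on $[0,k]$ with $\kappa(0)=0$ and $\kappa(i)-\kappa(i-1)=\delta_i$. Put
$$F(g)=\bigl(\Phi(g)-\Phi(1)-\kappa(h(g))\bigr)/N.$$
Then $F$ behaves along $w_0$ and $w_1$ as required in (b), so it is an integer at every prefix. Long letters change $F$ by at most $1$, and other letters by at most $4C_0/N$. Round $F$ to the nearest multiple of $1/6$, breaking ties upward, to obtain $\psi$ or $\phi$. For large $N$, (a) and (b) hold.

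Let $g\to gJ$ be a leap with model $p$. Then $p^{-1}g$ fixes $e$ and carries $Je$ to $\sigma_i\sigma_{i+1}e$. An element of $G'$ fixing $e$ and $\sigma_i\sigma_{i+1}e$ preserves three consecutive walls. It therefore lies in two adjacent fibers, and is trivial. So the common stabilizer of these two edges in $G$ is finite, and $p^{-1}g$ lies in a finite set independent of $N$, $k$ and $L$.

It follows that $F(g)$ and $F(gJ)$ are within $C/N$ of the integer $F(p)$, with $C$ independent of $N$, $k$ and $L$. For large $N$ this gives (c). ∎

Fix such an $N$, and put
$$\lambda=h/2+\psi,\qquad\lambda_\pm=h/2\pm\phi .$$
These functions are 1-Lipschitz on the Cayley graph. An edge which is neither long nor a leap increases $\lambda$ by at most $3/4+1/6=11/12$.

Let $n=\lambda(g_*)$. Then $w_0$ has length $n$, and $w_1$ has length $n+1$. From the first double letter onward, $\psi-\phi$ is constant along $w_0$, and $\psi+\phi$ is constant along $w_1$.

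**Lemma 16.** *Given $K$, let $k$ and $L$ be large enough. If $d(q,g_*)\le K$ and $|\phi(q)-\phi(g_*)|\le1/2$, then $d(1,q)\ge n-1$.*

*Proof.* First we show $h(q)\ge k-1$. If not, a geodesic from $g_*$ to $q$, with its double letters split, passes through an element carrying $e$ to $e_{k-1}$. Now $g_*=p\,t\,a^{4LN}$ for some $p$ with $pe=e_{k-1}$. So $ta^{4LN}$ is within $K+1$ of $G_e$.

The cosets $G_eta^j$ are distinct, since a power of $a$ fixing both $e$ and $t^{-1}e$ lies in $\langle b\rangle$. Only finitely many right cosets of $G_e$ come within $K+1$ of $G_e$. This is a contradiction for large $L$.

Take a geodesic from $1$ to $q$. If it has no leap, then at least $2(k-1)/3$ of its letters are not long. Hence, for large $k$,
$$d(1,q)\ \ge\ \lambda(q)+\frac{k-1}{18}\ \ge\ n-K+\frac{k-1}{18}\ \ge\ n.$$

Otherwise it has a leap, starting at some $g$. Take the upper signs below if the model is on $w_0$, and the lower signs if it is on $w_1$. Estimating with $\lambda$ up to $g$ and with $\lambda_\pm$ afterward, we get
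$$d(1,q)\ \ge\ \lambda(g)+\lambda_\pm(q)-\lambda_\pm(g)\ =\ (\psi\mp\phi)(g)+\lambda_\pm(q).$$
By Lemma 15(c), $(\psi\mp\phi)(g)=(\psi\mp\phi)(g_*)$. So the right side equals
$$\psi(g_*)+h(q)/2\pm\bigl(\phi(q)-\phi(g_*)\bigr),$$
which is at least $\psi(g_*)+(k-1)/2-1/2=n-1$. ∎

*Proof of Theorem 2(b).* Given $K$, choose $k$ and $L\ge2$ as in Lemma 16. Let $x=g_*D_k^{-3}$ and $y=g_*(D_k')^{-3}$. These are prefixes of $w_0$ and $w_1$. They lie in the ball of radius $n-2$, and $d(x,y)\le6$. Also
$$\phi(x)=\phi(g_*)-3,\qquad\phi(y)=\phi(g_*)+3.$$
Since $\phi$ is 1-Lipschitz, any path from $x$ to $y$ of length at most $K-3$ contains a vertex $q$ as in Lemma 16. It therefore leaves that ball. As $K$ was arbitrary, Lemma 4 shows that $G$ is not almost convex with respect to $\mathcal G$. ∎
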